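# The pointlike limit of the one-dimensional NLS: all powers, sharp rates, and uniformity in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional nonlinear Schrödinger equation whose nonlinearity concentrates at scale $\varepsilon$ around finitely many points. For all powers and all signs of the couplings, $H^1$ solutions converge to the solution of the point model throughout its lifespan. The rates are $\varepsilon$ in $L^2$ and $\varepsilon^{1/2}$ in $H^1$, and both are optimal. For one or two couplings of positive mean, the convergence is uniform on the whole time axis, for every power and for data of any size, and the solutions scatter. For one such coupling and a mass-subcritical power, we also obtain a time-uniform rate for $L^2$ data.

## 1. Introduction

### 1.1. Setting

Fix distinct points $x_1,\dots,x_N\in\mathbb R$ and exponents $\mu_k>0$. Put $F_k(\zeta)=|\zeta|^{2\mu_k}\zeta$ and $p_k=2\mu_k+1$. Let $\nu_k$ be finite real Borel measures and let $\alpha_k=\nu_k(\mathbb R)$. Except in Theorem 4, we assume
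$$\int(1+|y|)\,d|\nu_k|(y)<\infty .$$
Let $U(t)=e^{it\partial_x^2}$, with kernel $U(t,x)=(4\pi it)^{-1/2}e^{ix^2/4t}$. For $0\le\varepsilon\le1$, let $\psi^\varepsilon$ be the maximal solution of
$$u(t,x)=U(t)\psi_0(x)-i\sum_k\int_0^t\!\!\int U(t-t',x-x_k-\varepsilon y)\,F_k\big(u(t',x_k+\varepsilon y)\big)\,d\nu_k(y)\,dt'.\tag{1.1}$$
When $d\nu_k=V_k\,dy$ and $\varepsilon>0$, this is the equation
$$i\partial_tu=-\partial_x^2u+\sum_k\tfrac1\varepsilon V_k\big(\tfrac{x-x_k}\varepsilon\big)|u|^{2\mu_k}u .$$
When $\varepsilon=0$ it is the point model, with couplings $\alpha_k\delta_{x_k}$. We write $\psi=\psi^0$.

### 1.2. Previous results

Adami and Teta [AT] proved that the point model is locally well posed in $H^1$ and that its $H^1$ solutions conserve
$$\|\psi\|_2^2\qquad\text{and}\qquad\|\partial_x\psi\|_2^2+\sum_k\frac{\alpha_k}{\mu_k+1}|\psi(x_k)|^{2\mu_k+2}.\tag{1.2}$$
Focusing solutions can blow up when $\mu\ge1$ [HL]. For $N=1$ and $\mu>1$, Adami, Fukuizumi and Holmer [AFH] proved $H^1$ scattering for the focusing point model below the ground-state thresholds. They note that the defocusing case is similar. See [T] for a survey.

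The best results I know on the limit $\varepsilon\to0$ in (1.1) are the following.

* **Cacciapuoti, Finco, Noja and Teta [CFNT].** Suppose $V_k\in L^1((1+|y|)dy)\cap L^\infty$ and, for each $k$, either $V_k\ge0$ or $\mu_k<1$. Then for $\psi_0\in H^1$, $\psi^\varepsilon\to\psi$ in $H^1$ on bounded time intervals. They obtain the $L^2$ rate $\varepsilon^\delta$ for $\delta<1/2$, and no $H^1$ rate. Their Remark 2.2 asks whether $\mu<1$ is needed for an $H^1$ bound uniform in $t$ and $\varepsilon$ when $V$ changes sign and $\int V>0$.
* **Harrop-Griffiths, Killip and Vişan [HKV].** Suppose $N=1$, $\mu=1$, $V\in L^1$ and $\int V>0$. Then for $\psi_0\in L^2$ and small $\varepsilon$ the solutions are global and scatter, and $\sup_{t\in\mathbb R}\|\psi^\varepsilon-\psi\|_2\to0$. No rate is given.

### 1.3. New results

All constants may depend on the parameters $x_k,\mu_k,\nu_k$.

**Theorem 1 (all powers and signs).** Let $\psi_0\in H^1$ and suppose that $\psi$ exists on $[0,T_0]$, with $T_0<\infty$. There is $\varepsilon_0>0$ such that for $\varepsilon\le\varepsilon_0$ the solution $\psi^\varepsilon$ exists on $[0,T_0]$ and
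$$\sup_{[0,T_0]}\|\psi^\varepsilon-\psi\|_{L^2}\le C\varepsilon,\qquad \sup_{[0,T_0]}\|\psi^\varepsilon-\psi\|_{H^s}\le C_s\,\varepsilon^{3/2-s}\quad(\tfrac12<s<\tfrac32).$$
The constants and $\varepsilon_0$ depend on $\psi$ only through $T_0$ and a bound for $\sup_{[0,T_0]}\|\psi\|_{H^1}$.

For infinite time intervals, define
$$\rho_\varepsilon^2=\varepsilon^2+\sum_{k:\ \mu_k<1/4}\int\min(\varepsilon^2y^2,\varepsilon|y|)\,d|\nu_k|(y).$$
Thus $\rho_\varepsilon=O(\varepsilon)$ if, for each $k$, either $\mu_k\ge1/4$ or $\nu_k$ has a finite second moment. In all cases $\rho_\varepsilon=o(\varepsilon^{1/2})$, by dominated convergence. We also use the condition
$$\text{for each }k,\quad\alpha_k>0\ \text{ or }\ \mu_k>1.\tag{S}$$

**Theorem 2 (all times).** Let $\psi_0\in H^1$ and assume one of the following.

* (a) $N\le2$ and all $\alpha_k>0$.
* (b) Condition (S) holds, $\psi$ exists on $[0,\infty)$, and $\psi(t,x_k)\to0$ as $t\to\infty$ for each $k$.
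* (c) Condition (S) holds and $\|\psi_0\|_{H^1}$ is sufficiently small.

Then there is $\varepsilon_0>0$ such that for $0\le\varepsilon\le\varepsilon_0$ the solution $\psi^\varepsilon$ exists on $[0,\infty)$ and scatters, meaning that $U(-t)\psi^\varepsilon(t)$ converges in $H^1$ as $t\to\infty$. Moreover,
$$\sup_{t\ge0}\|\psi^\varepsilon-\psi\|_{L^2}\le C\rho_\varepsilon,\qquad \sup_{t\ge0}\|\psi^\varepsilon-\psi\|_{H^s}\le C_s\,\rho_\varepsilon^{3/2-s}\quad(\tfrac12<s<\tfrac32).$$
In cases (a) and (c), the constants and $\varepsilon_0$ depend on $\psi_0$ only through a bound for $\|\psi_0\|_{H^1}$, and the same conclusions hold for $t\le0$.

**Theorem 3 (the rates are optimal).** In the setting of Theorem 1, suppose that $\psi(\cdot,x_j)\not\equiv0$ on $(0,T_0)$ for some $j$.

* (i) If $\nu_j$ is not a multiple of $\delta_0$, then for $\frac12<s<\frac32$,
$$\liminf_{\varepsilon\to0}\ \varepsilon^{s-3/2}\sup_{[0,T_0]}\|\psi^\varepsilon-\psi\|_{H^s}>0.$$
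* (ii) If $\int y\,d\nu_j\ne0$, then
$$\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\sup_{[0,T_0]}\|\psi^\varepsilon-\psi\|_{L^2}>0.$$

**Theorem 4 ($L^2$ data).** Let $N=1$, $\alpha>0$, $0<\mu<1$ and $\int(1+|y|)^{2-2\mu}d|\nu|<\infty$. For every $M$ there are $\varepsilon_0,C>0$ with the following property. If $\|\psi_0\|_2\le M$ and $0\le\varepsilon\le\varepsilon_0$, then the solution $\psi^\varepsilon\in C_tL^2\cap L^4_{t,\rm loc}C_0$ is global, scatters in $L^2$, and satisfies
$$\sup_{t\in\mathbb R}\|\psi^\varepsilon-\psi\|_{L^2}\le C\varepsilon^{\gamma},\qquad\gamma=\frac{1-\mu}{2+2\mu}.$$

Theorem 1 contains the main theorem of [CFNT]. It removes the restrictions on signs, powers and boundedness, and it gives the optimal rates.

Theorem 2(a) answers the question in [CFNT, Remark 2.2]: for small $\varepsilon$, no restriction on $\mu$ is needed. It also extends time-uniform convergence from the cubic power treated in [HKV] to every power, in the energy norm and with a rate. Scattering in $H^1$ implies decay in $L^\infty$, so case (b) covers the focusing solutions of [AFH]. Theorem 4 is a quantitative counterpart of the $L^2$ theorem of [HKV] for all $\mu<1$.

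We do not decide whether the decay hypothesis in (b) is automatic for large defocusing solutions when $N\ge3$. We also do not claim that $\gamma$ is optimal.

**Method.** In [HKV, Proposition 3.1], the equation for $\psi(t,0)$ is paired with the nonlinearity, and the resulting quadratic term has a sign. We adapt this idea to the *difference* of two solutions. The linear term then lies in the sector $0\le\arg\le\pi/2$, and the nonlinear term lies in a sector $|\arg|\le\theta_0<\pi/2$. After a small rotation both are coercive. This is in the spirit of the passivity arguments of Popov and Zames for Volterra equations. The linear trace bounds are forms of the local smoothing estimates of [KPV], which were used for the point model in [AT, AFH].

## 2. Preliminaries

### 2.1. The nonlinearity

For $F(\zeta)=|\zeta|^{2\mu}\zeta$ put $a=(|\zeta|+|\zeta'|)^{2\mu}$. Then $|F(\zeta)-F(\zeta')|\lesssim a|\zeta-\zeta'|$. Also
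$$2\operatorname{Re}\overline{(F(\zeta)-F(\zeta'))}(\zeta-\zeta')=(|\zeta|^{2\mu}+|\zeta'|^{2\mu})|\zeta-\zeta'|^2+(|\zeta|^{2\mu}-|\zeta'|^{2\mu})(|\zeta|^2-|\zeta'|^2),$$
and the last term is nonnegative. We can therefore fix a small $\theta\in(0,\pi/4]$ such that, for each $F=F_k$,
$$\operatorname{Re}\Big(e^{-i\theta}\,\overline{(F(\zeta)-F(\zeta'))}(\zeta-\zeta')\Big)\gtrsim a|\zeta-\zeta'|^2.\tag{2.1}$$

### 2.2. Functions of time

Write $\langle g,h\rangle=\int\bar gh\,dt$, summed over components for vectors. Set
$$\tilde g(\tau)=\frac1{\sqrt{2\pi}}\int e^{i\tau t}g(t)\,dt,\qquad |g|_\beta=\big\||\tau|^\beta\tilde g\big\|_2,\qquad [g]=\sup_{\ell>0}\ell^{-1/2}\|g(\cdot+\ell)-g\|_2 .$$
The seminorm $[\,\cdot\,]$ measures half a derivative but tolerates jumps. We use four standard facts.

**(T1)** For $2\le n\le4$, Sobolev embedding gives $\|g\|_n\lesssim|g|_{1/2-1/n}$ and $|g|_{1/n-1/2}\lesssim\|g\|_{n'}$. Plancherel's theorem gives $[g]\lesssim|g|_{1/2}$.

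**(T2)** If $|g|\le M$, then $|F_k(g)|_{1/4}\lesssim_M|g|_{1/4}$ and $[F_k(g)]\lesssim_M[g]$. The first bound follows from $|g|_{1/4}^2=c\iint|g(t)-g(t')|^2|t-t'|^{-3/2}\,dt\,dt'$.

**(T3)** Uniformly over bounded intervals $J$,
$$|1_Jg|_{\pm1/4}\lesssim|g|_{\pm1/4},\qquad[1_Jg]\lesssim[g]+\sup_J|g|.$$
The first bound is [AFH, Lemma 2.2]. The second holds because the set where exactly one of $t$ and $t+\ell$ lies in $J$ has measure at most $2\ell$.

**(T4)** For $0<\beta<1/2$ and $\ell>0$,
$$|g|_\beta\lesssim\|g\|_2^{1-2\beta}[g]^{2\beta},\qquad\int|\tau|^{2\beta}\min(1,\ell^2|\tau|)\,|\tilde g|^2\,d\tau\lesssim\ell^{2-4\beta}[g]^2 .$$
Indeed, averaging $\|g(\cdot+\ell)-g\|_2^2$ over $0<\ell<2/\lambda$ gives $\int_{|\tau|>\lambda}|\tilde g|^2\le[g]^2/\lambda$. Both bounds follow by summing over dyadic $\lambda$. For the first, use the $L^2$ norm on $|\tau|\le[g]^2/\|g\|_2^2$.

### 2.3. Point sources and free waves

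For compactly supported $g\in L^{4/3}(\mathbb R)$, define
$$S_xg(t)=i\int_{-\infty}^tU(t-t',x)g(t')\,dt',\qquad P_zg(t,x)=S_{x-z}g(t).$$
The operator $S_x$ is a Fourier multiplier in time. Its symbol is the free resolvent kernel
$$R_x(\tau)=\frac{ie^{i\kappa|x|}}{2\kappa},\qquad\kappa=\sqrt\tau\ \ (\tau>0),\qquad\kappa=i\sqrt{|\tau|}\ \ (\tau<0).$$
Since $|R_x|\le\frac12|\tau|^{-1/2}$ and $|\partial_xR_x|\le\frac12$,
$$|R_x-R_{x'}|\le|x-x'|^\lambda|\tau|^{-(1-\lambda)/2}\qquad(0\le\lambda\le1).\tag{2.2}$$
The symbol $R_0$ equals $\frac12|\tau|^{-1/2}$ for $\tau<0$ and $\frac i2|\tau|^{-1/2}$ for $\tau>0$. Hence
$$\operatorname{Re}\,e^{-i\theta}\langle g,S_0g\rangle\ge\tfrac12\sin\theta\,|g|_{-1/4}^2.\tag{2.3}$$

If $g$ is supported in $[0,T]$, the unitary spatial Fourier transform of $P_zg(T,\cdot)$ is
$$ie^{-iT\xi^2}e^{-i\xi z}\,\tilde g(\xi^2).\tag{2.4}$$
The substitution $\tau=\xi^2$ gives, for $s\ge0$ and $0\le\lambda\le1$,
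$$\big\||\xi|^s\tilde g(\xi^2)\big\|_{L^2_\xi}\le|g|_{(2s-1)/4},\qquad\big\|(e^{-i\xi z}-1)\tilde g(\xi^2)\big\|_{L^2_\xi}\le2|z|^\lambda|g|_{(2\lambda-1)/4}.\tag{2.5}$$

The trace $f_x(t)=U(t)\varphi(x)$ of a free wave satisfies $\tilde f_x(\tau)=1_{\tau>0}(2\kappa)^{-1}\sum_\pm e^{\pm i\kappa x}\hat\varphi(\pm\kappa)$. The same substitution gives
$$\begin{aligned}|f_x|_{1/4}+|x-x'|^{-1/2}\|f_x-f_{x'}\|_2&\lesssim\|\varphi\|_2,\\ |f_x|_{1/2}+|x-x'|^{-1}\|f_x-f_{x'}\|_2&\lesssim\|\varphi\|_{H^{1/2}}.\end{aligned}\tag{2.6}$$

Let $\sigma(\ell)=\min(\ell,\sqrt\ell)$. We will use the elementary bounds
$$(1+\ell)^{1/2}\sigma(\ell)\le2\ell,\qquad\sigma(\ell)(1+\sigma(\ell))\le2\ell,\qquad\sigma(\ell)^{3/2}\le\ell.\tag{2.7}$$
For a function $\Phi(t,x)$ define
$$\mathcal N(\Phi)=\sup_x\big(|\Phi(\cdot,x)|_{1/4}+|\Phi(\cdot,x)|_{1/2}\big)+\sup_{x\ne x'}\frac{\|\Phi(\cdot,x)-\Phi(\cdot,x')\|_2}{\sigma(|x-x'|)}.$$
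By (2.6), $\mathcal N(U\varphi)\lesssim\|\varphi\|_{H^1}$. For a vector $g=(g_1,\dots,g_N)$ set
$$Pg=\sum_kP_{x_k}g_k,\qquad(Kg)_j=Pg(\cdot,x_j),\qquad\|g\|_Y=\Big|\sum_kg_k\Big|_{-1/4}+\sum_k\|g_k\|_2 .$$
Define $P^*g$ in the same way as $Pg$, with $\overline{R_x}$ in place of $R_x$.

**Lemma 5.** Let $h,g_1,\dots,g_N\in L^2$ have compact support.

* (i) $\mathcal N(P_zh-P_{z'}h)\lesssim(1+|z-z'|)^{1/2}\|h\|_2$.
* (ii) $\mathcal N(Pg)+\mathcal N(P^*g)\lesssim\|g\|_Y$.
* (iii) $\big\|\sum_ke^{-i\xi x_k}\tilde g_k(\xi^2)\big\|_{L^2_\xi}\lesssim\|g\|_Y$ and $\big|\sum_k\langle g_k,f_{x_k}\rangle\big|\lesssim\|\varphi\|_2\|g\|_Y$.
* (iv) $\operatorname{Re}e^{-i\theta}\langle g,Kg\rangle\ge c\|g\|_Y^2-C\sum_k\|g_k\|_2^2$, with $c>0$.

*Proof.* (i) The two Sobolev seminorms are bounded by (2.2) with $\lambda=1/2$ and $\lambda=0$. For the last part of $\mathcal N$, use
$$|R_{x-z}-R_{x-z'}-R_{x'-z}+R_{x'-z'}|\le2\min(|x-x'|,|z-z'|)\le2(1+|z-z'|)^{1/2}\sigma(|x-x'|).$$

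(ii) Put $H=\sum_kg_k$, so that $Pg=P_0H+\sum_k(P_{x_k}-P_0)g_k$. The bound on $|R_x|$ and (2.2) with $\lambda=1/2$ and $\lambda=1$ give $\mathcal N(P_0H)\lesssim|H|_{-1/4}+\|H\|_2$. Apply (i) to the other terms. Only absolute values of symbols were used, so the same proof works for $P^*$.

(iii) Write $e^{-i\xi x_k}=1+(e^{-i\xi x_k}-1)$ and use (2.5) with $s=0$ and $\lambda=1/2$. The second bound follows from the first, since $\langle g_k,f_{x_k}\rangle=\int\overline{e^{-i\xi x_k}\tilde g_k(\xi^2)}\,\hat\varphi(\xi)\,d\xi$.

(iv) By (2.2) with $\lambda=1$, $\langle g,Kg\rangle=\langle H,S_0H\rangle+O(\sum_k\|g_k\|_2^2)$. Now use (2.3). ∎

### 2.4. Local theory

Given a solution $u$ of (1.1) on $[0,T]$, put
$$h_{k,y}=1_{[0,T]}F_k\big(u(\cdot,x_k+\varepsilon y)\big),\qquad u^T=U\psi_0-\sum_k\int P_{x_k+\varepsilon y}h_{k,y}\,d\nu_k(y).\tag{2.8}$$
The function $u^T$ is defined for all times and equals $u$ on $[0,T]$. For $J=[t_1,t_2]\subset[0,T]$, (2.4) shows that $U(-t_2)u(t_2)-U(-t_1)u(t_1)$ has Fourier transform
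$$-i\sum_k\int e^{-i\xi(x_k+\varepsilon y)}\,\widetilde{1_Jh_{k,y}}(\xi^2)\,d\nu_k(y).\tag{2.9}$$

**Lemma 6.** For $\psi_0\in H^1$, equation (1.1) has a unique maximal solution $u\in C([0,T^*);H^1)$. If $T^*<\infty$, then $u$ is unbounded on $[0,T^*)\times\mathbb R$.

*Proof.* We have $|U(t,x)|\le t^{-1/2}$ and $\|U(t)\psi_0\|_\infty\le\|\psi_0\|_{H^1}$. The contraction principle therefore gives a unique bounded continuous solution for a time depending only on $\|\psi_0\|_{H^1}$.

Let $u$ be any bounded continuous solution on $[0,T]$, and let constants depend on upper bounds for $T$, $\sup|u|$ and $\|\psi_0\|_{H^1}$. Then $\|h_{k,y}\|_2\lesssim1$, so $\sup_x|u^T(\cdot,x)|_{1/2}\lesssim1$ by (2.6) and the bound on $|R_x|$. By (T1)–(T3), $[1_Jh_{k,y}]\lesssim1$. By (T1) and (T4),
$$|1_Jh_{k,y}|_{-1/4}+|1_Jh_{k,y}|_{1/4}\lesssim|J|^{1/4}.$$
By (2.9) and (2.5), $U(-t)u(t)$ is Hölder continuous in $H^1$. In particular, a solution that is bounded on a finite interval $[0,T^*)$ stays bounded in $H^1$, and so it can be continued. ∎

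## 3. The stability estimate

Write $q_k=\psi(\cdot,x_k)$ and $g^T_k=\alpha_k1_{[0,T]}F_k(q_k)$. Then $\psi=U\psi_0-Pg^T$ on $[0,T]$.

**Proposition 7.** Let $\psi$ be an $H^1$ solution of the point model on $I=[0,T_0]$ or $I=[0,\infty)$, and suppose that
$$\|\psi_0\|_{H^1}+\sup_{I\times\mathbb R}|\psi|+\sup_{T\in I}\|g^T\|_Y\le M.\tag{3.1}$$
If $I$ is bounded, put $\rho=\varepsilon$. If $I=[0,\infty)$, assume (S) and put $\rho=\rho_\varepsilon$. Then for $0\le\varepsilon\le\varepsilon_0$ the solution $u=\psi^\varepsilon$ exists on $I$, and
$$\sup_I\|u-\psi\|_2\lesssim\rho,\qquad\sup_I\|u-\psi\|_{H^s}\lesssim_s\rho^{3/2-s}\quad(\tfrac12<s<\tfrac32).$$
If $I=[0,\infty)$, then $u$ scatters in $H^1$. The constants and $\varepsilon_0>0$ depend only on $M$, and on $T_0$ when $I$ is bounded.

*Proof.* By Lemma 5(ii), $\mathcal N(U\psi_0-Pg^T)\lesssim1$. Hence
$$\|q_k\|_{L^4(I)}\lesssim1,\qquad[g_k^T]\lesssim1,\qquad\|F_k(q_k)\|_{L^2(I)}\lesssim1.\tag{3.2}$$
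The first two bounds follow from (T1)–(T3). The third follows from (3.1) if $\alpha_k\ne0$ or $I$ is bounded. Otherwise $\mu_k>1$, and it follows from the $L^4$ and $L^\infty$ bounds on $q_k$.

Let $T\in I$ lie in the lifespan of $u$. Use the notation (2.8), and define the following functions on $[0,T]$, extended by zero:
$$v_k=u(\cdot,x_k),\qquad w_k=v_k-q_k,\qquad d_{k,y}=u(\cdot,x_k+\varepsilon y)-v_k,\qquad a_k=(|v_k|+|q_k|)^{2\mu_k},$$
$$\Delta_k=F_k(v_k)-F_k(q_k),\qquad r_k=\int\big(h_{k,y}-F_k(v_k)\big)\,d\nu_k(y),\qquad G_k=\alpha_k\Delta_k+r_k .$$
Then $\int h_{k,y}\,d\nu_k=g_k^T+G_k$, so
$$u^T=(U\psi_0-Pg^T)-PG-E,\qquad E=\sum_k\int(P_{x_k+\varepsilon y}-P_{x_k})h_{k,y}\,d\nu_k(y).\tag{3.3}$$
Set $X=\|G\|_Y$, $Q_k=\int a_k|w_k|^2\,dt$, $Q=\sum_kQ_k$, and
$$D(T)=\sup_{[0,T]\times\mathbb R}|u-\psi|+X+\sum_k\big(\|w_k\|_4+\|\Delta_k\|_2\big).$$
By (T1) and Lemma 6, $D$ is continuous. Also $D(0)=0$.

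Suppose that $D\le\eta$ on $[0,T_1]$, where $\eta\in(0,1]$ will be fixed in Step 4. We will show that $D\lesssim\rho^{1/2}$ on $[0,T_1]$. Let $T\le T_1$. No constant below depends on $T$, $T_1$ or $\varepsilon$, and those in Steps 1–3 do not depend on $\eta$. Note that $|u|\le M+1$ on $[0,T]\times\mathbb R$.

**Step 1: uniform trace bounds.** Let $B=\mathcal N(u^T)$, which is finite by (3.3) and Lemma 5. We have $\|d_{k,y}\|_2\le B\sigma(\varepsilon|y|)$. By (3.2),
$$\|h_{k,y}\|_2\le\|F_k(q_k)\|_{L^2(I)}+\|\Delta_k\|_2+C\|d_{k,y}\|_2\lesssim1+B\sigma(\varepsilon|y|).$$
Now (3.3), Lemma 5(i),(ii) and (2.7) give
$$B\lesssim1+\sum_k\int(1+\varepsilon|y|)^{1/2}\big(1+B\sigma(\varepsilon|y|)\big)\,d|\nu_k|\lesssim1+\varepsilon B.$$
Thus $B\lesssim1$ for small $\varepsilon$. Together with (T1)–(T3), this gives, uniformly in $y$,
$$\begin{gathered}\|d_{k,y}\|_2\lesssim\sigma(\varepsilon|y|),\qquad\|r_k\|_2\lesssim\varepsilon,\\ \|h_{k,y}\|_2\lesssim1+\sigma(\varepsilon|y|),\qquad|h_{k,y}|_{1/4}+[h_{k,y}]\lesssim1.\end{gathered}\tag{3.4}$$

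**Step 2: the error terms.** Let $e_j=E(\cdot,x_j)$. By (3.3),
$$w=-KG-e\quad\text{on }[0,T].\tag{3.5}$$
By (2.2) with $\lambda=1$ and (3.4), $|e_j|_{1/4}\lesssim\varepsilon$. Hence (T1) and Lemma 5(ii) give
$$\|w_k\|_4\lesssim X+\varepsilon.\tag{3.6}$$
Since $R_x$ is even in $x$, Plancherel's theorem gives
$$\langle G,e\rangle=\sum_k\int\big\langle P^*G(\cdot,x_k+\varepsilon y)-P^*G(\cdot,x_k),\,h_{k,y}\big\rangle\,d\nu_k(y).$$
By Lemma 5(ii), (3.4) and (2.7),
$$|\langle G,e\rangle|\lesssim X\sum_k\int\sigma(\varepsilon|y|)\big(1+\sigma(\varepsilon|y|)\big)\,d|\nu_k|\lesssim\varepsilon X.\tag{3.7}$$

Next we claim that, for every $\delta>0$,
$$|\langle r,w\rangle|\le\delta(X^2+Q)+C_\delta\rho^2.\tag{3.8}$$
Write $d=d_{k,y}$. We have $|h_{k,y}-F_k(v_k)|\lesssim a_k|d|+|d|^{p_k}$. For the first term, Cauchy–Schwarz gives $\int a_k|d||w_k|\lesssim\varepsilon|y|Q^{1/2}$. For the second there are three cases.

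* If $I$ is bounded, then $\int|d|^{p_k}|w_k|\lesssim\|d\|_2\|w_k\|_4\lesssim\varepsilon|y|(X+\varepsilon)$.
* If $\mu_k\ge1/4$, then $p_k\ge3/2$. By Hölder's inequality and (2.7),
$$\int|d|^{p_k}|w_k|\lesssim\|d\|_2^{3/2}\|w_k\|_4\lesssim\varepsilon|y|(X+\varepsilon).$$
* Otherwise, use Young's inequality with $|w_k|^{p_k+1}\le a_k|w_k|^2$ and $|d|^{p_k+1}\lesssim|d|^2$. This gives
$$\int|d|^{p_k}|w_k|\le\delta Q+C_\delta\,\sigma(\varepsilon|y|)^2.$$

Integrating against $|\nu_k|$ and using Young's inequality proves (3.8).

**Step 3: coercivity.** Pairing (3.5) with $G$ gives
$$\sum_k\alpha_k\langle\Delta_k,w_k\rangle+\langle G,KG\rangle=-\langle r,w\rangle-\langle G,e\rangle.\tag{3.9}$$
Multiply by $e^{-i\theta}$ and take real parts. Use (2.1) when $\alpha_k>0$, and $|\langle\Delta_k,w_k\rangle|\lesssim Q_k$ otherwise. With Lemma 5(iv), we obtain
$$X^2+Q\lesssim\sum_k\|G_k\|_2^2+\sum_{\alpha_k\le0}Q_k+|\langle r,w\rangle|+|\langle G,e\rangle|.$$
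By (3.4), $\|G_k\|_2^2\lesssim\int a_k^2|w_k|^2+\varepsilon^2$. Insert this, (3.7), and (3.8) with small $\delta$. The result is
$$X^2+Q\le C_1\Big(\rho^2+\sum_k\int a_k^2|w_k|^2+\sum_{\alpha_k\le0}Q_k\Big),\tag{3.10}$$
with $C_1$ independent of $\eta$.

**Step 4: a Gronwall argument.** Fix $\eta$ so that $C_1(3\eta)^{2\mu_k}\le1/2$ for every $k$. Let $\Omega_k=\{t\in I:|q_k(t)|>\eta\}$. By (3.2), $|\Omega_k|\lesssim1$. Outside $\Omega_k$ we have $|v_k|\le2\eta$, so $C_1a_k\le1/2$. That part of the integral in (3.10) is absorbed by $Q$.

On $[0,T_1]$, define
$$W=\sum_k|w_k|,\qquad b=\sum_k1_{\Omega_k}+\sum_{\alpha_k\le0}a_k .$$
Then $\|b\|_{L^2(0,T_1)}\lesssim1$. This is clear if $I$ is bounded. Otherwise, (S) gives $a_k^2\lesssim|q_k|^4+|w_k|^4$ whenever $\alpha_k\le0$, and both terms have bounded integrals.

By (3.6) and (3.10), for all $T\le T_1$,
$$\|W\|_{L^4(0,T)}^2+X^2+Q\le C_2\rho^2+C_2\int_0^TbW^2\,dt.\tag{3.11}$$
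Split $[0,T_1]$ into a bounded number of intervals $[t_i,t_{i+1}]$ on each of which $C_2\|b\|_{L^2}\le1/2$. The numbers $W_i=\|W\|^2_{L^4(0,t_i)}$ satisfy $W_0=0$ and
$$W_{i+1}\le C_2\rho^2+C_2\|b\|_2W_i+\tfrac12W_{i+1}.$$
By induction, $\|W\|_{L^4(0,T_1)}\lesssim\rho$. Return to (3.11) and use $\|\Delta_k\|_2^2\lesssim Q$. This gives
$$X+\sum_k\big(\|w_k\|_4+\|\Delta_k\|_2\big)\lesssim\rho\qquad(T\le T_1).\tag{3.12}$$

**Step 5: spatial norms.** By (3.3) and (2.4), the Fourier transform of $u(T)-\psi(T)$ is
$$-ie^{-iT\xi^2}\sum_ke^{-i\xi x_k}\Big(\tilde G_k(\xi^2)+\int(e^{-i\xi\varepsilon y}-1)\,\tilde h_{k,y}(\xi^2)\,d\nu_k(y)\Big).\tag{3.13}$$
Lemma 5(iii), (2.5) with $\lambda=1$, and (3.4) give
$$\|u(T)-\psi(T)\|_2\lesssim X+\varepsilon\lesssim\rho.$$
By (3.2) and (3.4), $[G_k]\le[g_k^T]+\int[h_{k,y}]\,d|\nu_k|\lesssim1$. Now substitute $\tau=\xi^2$ and apply (T4) with $\beta=(2s-1)/4$:
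$$\|u(T)-\psi(T)\|_{\dot H^s}\lesssim\sum_k\Big(\|G_k\|_2^{3/2-s}[G_k]^{s-1/2}+\int(\varepsilon|y|)^{3/2-s}[h_{k,y}]\,d|\nu_k|\Big)\lesssim\rho^{3/2-s}.$$

The case $s=1$ and (3.12) give $D\lesssim\rho^{1/2}$ on $[0,T_1]$. For small $\varepsilon$ this improves $D\le\eta$ to $D\le\eta/2$. By continuity and Lemma 6, $u$ exists on all of $I$ and the estimates hold there.

**Step 6: scattering.** Let $I=[0,\infty)$. Now let $h_{k,y}$ denote the sources on $[0,\infty)$, without the cutoff at $T$, and put $H=\sum_k\int h_{k,y}\,d\nu_k$. The bounds (3.1), (3.4) and (3.12) are uniform in $T$. By weak compactness, $|H|_{-1/4}\lesssim1$ and $|h_{k,y}|_{1/4}\lesssim1$.

By (2.5), the function with Fourier transform (2.9) has $H^1$ norm at most
$$C|1_JH|_{-1/4}+C\sum_k\int(1+|y|)\,|1_Jh_{k,y}|_{1/4}\,d|\nu_k|.$$
The space $C_c^\infty$ is dense in $\dot H^{\pm1/4}$, and the cutoffs $1_J$ are uniformly bounded by (T3). So each seminorm tends to zero as $t_1\to\infty$, uniformly in $t_2$. By dominated convergence, $U(-t)u(t)$ is Cauchy in $H^1$. ∎

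**Proof of Theorem 1.** By (T1), (3.1) holds on $[0,T_0]$ with $M$ depending only on $T_0$ and $\sup_{[0,T_0]}\|\psi\|_{H^1}$. Apply Proposition 7. ∎

## 4. Proof of Theorem 2

Condition (S) holds in all three cases, so it suffices to verify (3.1) on $[0,\infty)$. Negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$.

For $0\le t_0\le T$, put
$$g_k=\alpha_k1_{[t_0,T]}F_k(q_k),\qquad Z=\|g\|_Y,\qquad A_k=\int_{t_0}^T|q_k|^{2\mu_k+2}\,dt.$$
Let $m=\max(1,\|\psi_0\|_2)$. On $[t_0,T]$ we have $q=f-Kg$, where $f_k(t)=\big(U(t-t_0)\psi(t_0)\big)(x_k)$. Pair this equation with $g$. By Lemma 5(iii) and conservation of mass,
$$\sum_k\alpha_kA_k+\langle g,Kg\rangle=\langle g,f\rangle,\qquad|\langle g,f\rangle|\lesssim mZ.\tag{4.1}$$
Multiplying by $e^{-i\theta}$, taking real parts and using Lemma 5(iv), we obtain
$$Z^2+\sum_kA_k\lesssim mZ+\sum_k\|g_k\|_2^2+\sum_{\alpha_k\le0}A_k.\tag{4.2}$$
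The constant here depends only on the parameters.

**Case (a).** Take $t_0=0$, and let constants depend on a bound for $\|\psi_0\|_{H^1}$. By (1.2), $\psi$ is global and bounded. Hence, for some $\delta>0$,
$$\sum_k\alpha_kA_k\ge2\delta\sum_k\|g_k\|_2^2.$$
We claim that there is $\Lambda=\Lambda(\delta)\ge0$ such that
$$\operatorname{Re}\langle g,Kg\rangle+\Lambda\operatorname{Im}\langle g,Kg\rangle\ge-\delta\sum_k\|g_k\|_2^2.\tag{4.3}$$
Granting this, take the real part plus $\Lambda$ times the imaginary part of (4.1). This gives $\sum_k\|g_k\|_2^2\lesssim Z$. Then (4.2) gives $Z^2\lesssim Z$, which proves (3.1).

For $N=1$, (4.3) holds with $\Lambda=0$, because $\operatorname{Re}R_0\ge0$.

For $N=2$, let $L=|x_1-x_2|$. In the variables $(g_1\pm g_2)/\sqrt2$, the operator $K$ is diagonal with symbols $K_\pm=R_0\pm R_L$. These are positive for $\tau<0$. For $\tau=\kappa^2>0$,
$$\operatorname{Re}K_\pm=\mp\frac{\sin\kappa L}{2\kappa},\qquad\operatorname{Im}K_\pm=\frac{1\pm\cos\kappa L}{2\kappa}\ge0.$$
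If $\kappa L\le\pi/2$, then $\operatorname{Re}K_-\ge0$ and $|\operatorname{Re}K_+|\le\operatorname{Im}K_+$. If $\kappa L>\pi/2$, then $\sin^2\kappa L\le2(1\pm\cos\kappa L)$ gives
$$|\operatorname{Re}K_\pm|\le\big(\kappa^{-1}\operatorname{Im}K_\pm\big)^{1/2}\le\delta+\frac L{2\pi\delta}\operatorname{Im}K_\pm .$$
So (4.3) holds with $\Lambda=\max(1,L/(2\pi\delta))$.

**Case (b).** The $q_k$ are bounded, so $\psi$ is bounded in $H^1$ by (1.2). Given $\eta\in(0,1)$, choose $t_0$ so that $|q_k(t)|\le\eta$ for all $t\ge t_0$ and all $k$.

Then $\|g_k\|_2^2\lesssim\eta^{2\mu_k}A_k$, so for small $\eta$ these terms are absorbed in (4.2). If $\alpha_k\le0$, then $\mu_k>1$. In that case (T1), (2.6) and Lemma 5(ii) give
$$A_k\le\eta^{2\mu_k-2}\|q_k\|_{L^4(t_0,T)}^4\lesssim\eta^{2\mu_k-2}(m+Z)^4.$$
Therefore
$$Z^2\le Cm^2+C\eta^c(m+Z)^4,$$
with $c,C>0$ independent of $\eta$, $t_0$ and $T$.

The quantity $Z$ is continuous in $T$ and vanishes at $T=t_0$. If $\eta$ is small in terms of $m$, the last inequality rules out $Z^2=2Cm^2$. So $Z^2<2Cm^2$ for all $T\ge t_0$. The contribution of $[0,t_0]$ to $\|g^T\|_Y$ is bounded by (T1). This proves (3.1).

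**Case (c).** For $\|\psi_0\|_{H^1}\le1$, (1.2) gives
$$\|\psi(t)\|_{H^1}^2\lesssim\|\psi_0\|_{H^1}^2+\sum_k\|\psi(t)\|_{H^1}^{2\mu_k+2}.$$
By continuity, small data give global solutions with $\|\psi(t)\|_{H^1}\lesssim\|\psi_0\|_{H^1}$. The argument of case (b) then applies with $t_0=0$ and $m=1$. ∎

## 5. Proof of Theorem 3

Let $u=\psi^\varepsilon$. Choose $\chi\in C_c^\infty(0,T_0)$ with $c_0=\int\chi F_j(q_j)\,dt\ne0$. Let $\phi\in C_c^\infty(\mathbb R)$ vanish at every $x_k$. Testing the equations for $u$ and $\psi$ against $\chi(t)\phi(x)$ gives
$$\iint(u-\psi)(\chi\phi''-i\chi'\phi)\,dx\,dt=\sum_k\iint\chi(t)\,\phi(x_k+\varepsilon y)\,F_k\big(u(t,x_k+\varepsilon y)\big)\,d\nu_k(y)\,dt.\tag{5.1}$$
By Theorem 1, $F_k(u(t,x_k+\varepsilon y))$ is uniformly bounded and tends to $F_k(q_k(t))$ for all $t$ and $y$.

(i) Choose $\phi_0\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\int\phi_0\,d\nu_j\ne0$, and set $\phi(x)=\phi_0((x-x_j)/\varepsilon)$. For small $\varepsilon$ this vanishes at every $x_k$. By dominated convergence, the right side of (5.1) tends to $c_0\int\phi_0\,d\nu_j\ne0$.

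We have $\|\phi\|_2\lesssim\varepsilon^{1/2}$ and $\|\phi''\|_{H^{-s}}\le\|\phi\|_{\dot H^{2-s}}\lesssim\varepsilon^{s-3/2}$. So the left side has modulus at most $C\varepsilon^{s-3/2}\sup_t\|u-\psi\|_{H^s}$. This proves (i).

(ii) Fix $\phi$ with $\phi(x_k)=0$ and $\phi'(x_k)=\delta_{jk}$ for all $k$. Then $|\phi(x_k+\varepsilon y)|\lesssim\varepsilon|y|$. By dominated convergence, the right side of (5.1) equals $\varepsilon\big(c_0\int y\,d\nu_j+o(1)\big)$. The left side has modulus at most $C\sup_t\|u-\psi\|_2$. This proves (ii). ∎

## 6. Proof of Theorem 4

Take $x_1=0$, drop the index $k$, and work forward in time. We use the Strichartz estimate of [HKV, Lemma 2.1], in which $\mathcal M$ denotes the finite measures on $\mathbb R$:
$$\Big\|U(t)\psi_0-i\int_0^tU(t-t')\Phi(t')\,dt'\Big\|_{C_tL^2\cap L^4_tC_0}\lesssim\|\psi_0\|_2+\|\Phi\|_{L_t^{4/3}\mathcal M}.$$
Here $p=2\mu+1<3$. On $[0,T]$, the forcing term in (1.1) has norm at most $CT^{(3-p)/4}\|u\|_{L^4_tC_0}^p$, and differences obey the corresponding bound. The contraction principle gives a unique solution for a time depending only on $\|\psi_0\|_2$. It continues as long as its $L^2$ norm stays bounded. For almost every $t$, both sides of (1.1) are continuous in $x$, so we may take traces.

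Put $n=2\mu+2\in(2,4)$. Then $n'=n/p$, $\gamma=2/n-1/2$ and $2\gamma n=2-2\mu$. We need three estimates:
$$\begin{gathered}\|f_x-f_0\|_n\lesssim|x|^\gamma\|\varphi\|_2,\qquad\|(S_x-S_{x'})h\|_n\lesssim|x-x'|^{2\gamma}\|h\|_{n'},\\ \|(e^{-i\xi x}-1)\tilde h(\xi^2)\|_{L^2_\xi}\lesssim|x|^\gamma\|h\|_{n'}.\end{gathered}\tag{6.1}$$
The first interpolates the $L^2$ and $L^4$ bounds given by (2.6) and (T1). The second follows from (T1) and (2.2) with $\lambda=2\gamma$. The third follows from (T1) and (2.5) with $\lambda=\gamma$.

**The limit solution.** Take $\varphi=\psi_0$ and pair $q=f_0-S_0g^T$ with $g^T$. By (2.3) and (2.6),
$$\|q\|_{L^n(0,T)}^n+|g^T|_{-1/4}^2\lesssim M\,|g^T|_{-1/4}.$$
So both terms on the left are bounded uniformly in $T$. By (2.4) and (2.5), $\|\psi(T)\|_2$ is bounded too. Hence $\psi$ is global.

**The difference.** Use the notation of Section 3, and let constants depend on $M$. The quantity
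$$D'(T)=\|w\|_n^n+\int\|d_y\|_n^n\,d|\nu|(y)$$
is continuous in $T$ and vanishes at $T=0$. Suppose that $D'(T)\le1$. Then $\int\|h_y\|_{n'}^{n'}\,d|\nu|\lesssim1$. By Hölder's inequality and the moment assumption,
$$\int(1+|y|)^{2\gamma}\|h_y\|_{n'}\,d|\nu|\lesssim1.\tag{6.2}$$
From (2.8), (6.1) and (6.2) we obtain
$$\|d_y\|_n\lesssim\varepsilon^\gamma(1+|y|)^{2\gamma},\qquad\|e\|_n\lesssim\varepsilon^{2\gamma},\qquad\|G\|_{n'}\lesssim1.$$
In particular $|\langle G,e\rangle|\lesssim\varepsilon^{2\gamma}$. Since $\|a\|_{n/(n-2)}\lesssim1$, the inequalities of Young and Hölder give
$$\begin{aligned}|\langle r,w\rangle|&\le\delta Q+C_\delta\iint\big(a|d_y|^2+|d_y|^n\big)\,dt\,d|\nu|\\&\le\delta Q+C_\delta\int\big(\|d_y\|_n^2+\|d_y\|_n^n\big)\,d|\nu|\ \le\ \delta Q+C_\delta\varepsilon^{2\gamma}.\end{aligned}$$
Here $K=S_0$. So (3.9), (2.1) and (2.3) give
$$|G|_{-1/4}^2+Q\lesssim\varepsilon^{2\gamma}.$$
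Since $\|w\|_n^n\le Q$, it follows that $D'(T)\lesssim\varepsilon^{2\gamma}$. For small $\varepsilon$, continuity shows that $D'\le1$ throughout the lifespan of $u$. By (3.13), (2.5), (6.1) and (6.2),
$$\|u(T)-\psi(T)\|_2\lesssim|G|_{-1/4}+\int(\varepsilon|y|)^\gamma\|h_y\|_{n'}\,d|\nu|\lesssim\varepsilon^\gamma .$$
Hence $u$ is global and satisfies the stated bound.

**Scattering.** Remove the cutoff at $T$, as in Step 6 of Section 3. Then $|H|_{-1/4}\lesssim1$, and (6.2) holds on $[0,\infty)$ by monotone convergence. The $L^2$ norm of (2.9) is at most
$$|1_JH|_{-1/4}+C\int|y|^\gamma\|1_Jh_y\|_{n'}\,d|\nu|.$$
As $t_1\to\infty$, the first term tends to zero as in Step 6, and the second tends to zero by dominated convergence. So $U(-t)u(t)$ converges in $L^2$. ∎
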